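\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\hy}{\mathbb H^n}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Un}{\operatorname{U}}
\newcommand{\Symp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\texp}{\operatorname{\widetilde{exp}}}
\newcommand{\hs}{\hat s}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

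\title[The spinor condition for ALH manifolds]{The spinor condition in scalar curvature rigidity for asymptotically locally hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersson and Dahl proved that a complete spin manifold with scalar curvature at least $-n(n-1)$ and an end strongly asymptotic to $\hy/\Gamma$ is hyperbolic space, provided that the lift of $\Gamma$ defining the spin structure on the end fixes a spinor. We prove that in dimensions $n\le7$ this condition is also necessary. For every other lift there is a spin manifold with the same curvature bound which is isometric to $\hy/\Gamma$ outside a compact set. If the manifold need not be spin, examples with a hyperbolic end exist for $n\le 7$ whenever $|\Gamma|>n/2$, and in each dimension for all but finitely many $\Gamma$. We also determine the signatures of the $4$-dimensional spin examples and, for $|\Gamma|\ge4$, the simply connected $6$-manifolds which carry such metrics.
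\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Let $\Gamma\subset\SO(n)$, $n\ge3$, be a finite group acting freely on the unit sphere. Let $(M,g)$ be a complete manifold with scalar curvature $s\ge-n(n-1)$ and an end which is strongly asymptotic to $\hy/\Gamma$. Such an end is called asymptotically locally hyperbolic (ALH). If $M$ is spin, the spin structure on the end is given by a lift $\tG\subset\Spin(n)$ of $\Gamma$. Extending work of Min-Oo \cite{MO}, Andersson and Dahl \cite{AD} proved that $M=\hy$ if $\tG$ fixes a non-zero spinor. In this paper we show that for $n\le7$ this is the exact condition for rigidity.

The theorem of \cite{AD} was refined to a positive mass inequality by Wang \cite{Wa} and Chru\'sciel and Herzlich \cite{CH}. For trivial $\Gamma$ the spin assumption has since been removed, first for $n\le 7$ by Andersson, Cai and Galloway \cite{ACG} and recently in all dimensions, see \cite{CD,HJM,HKLZ,Ts}. For non-trivial $\Gamma$ some topological hypothesis is needed. In the asymptotically locally Euclidean (ALE) setting, where the counterpart of \cite{AD} is \cite{Da}, this was discovered by LeBrun \cite{LB}. His metrics of negative mass belong to a large family of scalar-flat K\"ahler metrics \cite{CS,LV,AR}, and the mass formula of Hein and LeBrun \cite{HL} gives negative mass on the minimal resolution of $\C^2/\Gamma$ when $\Gamma\subset\Un(2)$ is not contained in $\SU(2)$. ALH examples of negative mass with a lens space at infinity were found by Clarkson and Mann \cite{CM}, see also \cite{Do}. These constructions concern particular groups and spin structures. As far as we know, no general converse to the spinor theorems has been proved before.

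Our main result is Theorem \ref{thm:main}. It says that for $n\le7$ rigidity holds for the spin structure $\tG$ if and only if $\tG$ fixes a spinor. When it fixes none, we construct a spin manifold with $s\ge-n(n-1)$ which is exactly $\hy/\Gamma$ outside a compact set. Theorem \ref{thm:nonspin} shows that the spin assumption on $M$ cannot be dropped either. Without it, rigidity fails for every non-trivial group in dimensions $n\le7$ with three possible exceptions, and for all but finitely many groups in any dimension. It fails for instance when $S^3/\Gamma$ is the Poincar\'e sphere, where the minimal resolution has mass zero.

The basic construction closes off the cone $\R^n/\Gamma$ by collapsing a circle. If the generator of the circle has rotation numbers with sum less than one, this can be done with a gain of scalar curvature. The metric is a variant of the scalar-flat metrics of Apostolov and Rollin \cite{AR}, modified to be flat near infinity. The numerical condition is a real form of the Reid--Tai age condition. Together with its spin refinement it appears in string theory as the condition for a localized tachyon \cite{APS}, and an arithmetic statement of the kind we need for cyclic groups in dimension six is in Morrison, Narayan and Plesser \cite{MNP}. Some non-cyclic groups, such as the binary icosahedral group, normalize no suitable circle. For these we first pass to a Ricci-flat partial resolution which has a cyclic singularity of the right kind.

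We do not obtain a complete classification. The converse for $n\ge8$ is proved only for certain groups, and without the spin assumption the three exceptions $\R P^3$, $\R P^5$ and $S^5/\Z_3$ remain open, see Remark \ref{rem:open}.

\medskip
\noindent{\bf Overview of this paper:}
Section \ref{sec:prelim} fixes notation and recalls the gluing and surgery theorems. In section \ref{sec:fill} we reduce the construction of counterexamples to finding certain compact orbifolds, called fillings, and show how a filling for one group produces a filling for another. In section \ref{sec:rig} we state Theorems \ref{thm:main} and \ref{thm:nonspin} and give the constructions which work in all dimensions. The central step is Proposition \ref{prop:short}. Sections \ref{sec:4d} and \ref{sec:6d} complete the proofs in dimensions four and six, and lead to Corollaries \ref{cor:4d} and \ref{cor:6d} on the topology of the examples.

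\section{Preliminaries}\label{sec:prelim}

We write $N=S^{n-1}/\Gamma$, with round metric $g_N$ of curvature one, and $\hs=s+n(n-1)$. If $n$ is odd then $\Gamma$ is trivial, so in all constructions $n=2m\ge4$. Abelian subgroups of $\Gamma$ are cyclic, and the only possible involution in $\Gamma$ is $-1$. Conjugating $\Gamma$ in $\operatorname{O}(n)$ at most reverses orientations and does not affect our statements.

An end is ALH with group $\Gamma$, in the sense of \cite[Definition 4.6]{AD}, if it is identified with the end of $\hy/\Gamma$ so that the symmetric endomorphism $B$ relating the two metrics satisfies the following. Both $B$ and $B^{-1}$ are bounded, $|B-\Id|+|\nabla B|$ is in $L^1\cap L^2$ for the measure $e^r d\mathrm{vol}$, and $|\nabla^2B|\in L^1$. Here $r$ is the distance to a fixed point. We call the end \emph{hyperbolic} if $B=\Id$ near infinity.

\subsection{Spin structures and rotation numbers}\label{sec:rot}
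Spin structures on $N$ correspond to lifts of $\Gamma$, that is, to subgroups $\tG\subset\Spin(n)$ which project isomorphically to $\Gamma$. In particular $-1\notin\tG$.

An element $A\in\mathfrak{so}(n)$ has eigenvalues $\pm iv_1,\dots,\pm iv_m$ with $v_j\ge0$. We call the $v_j$ its rotation numbers and set
\[
\|A\|=v_1+\dots+v_m .
\]
Let $\texp$ be the exponential map of $\Spin(n)$. On spinors, $\texp(2\pi A)$ has the eigenvalues $\exp(\pi i(\pm v_1\pm\dots\pm v_m))$. If the $v_j$ are integers, it equals $(-1)^{\|A\|}$.

\begin{definition}
We say that $A$ is \emph{admissible} for $\Gamma$ if $\exp(2\pi A)\in\Gamma\setminus\{1\}$ and $\gamma A\gamma^{-1}=\pm A$ for all $\gamma\in\Gamma$. It is \emph{primitive} if $\exp(2\pi\tau A)\in\Gamma$ only for $\tau\in\Z$, and \emph{odd} for the lift $\tG$ if $-\texp(2\pi A)\in\tG$.
\end{definition}

An admissible $A$ is invertible, since $\Gamma$ acts freely. Exactly one of $\pm\texp(2\pi A)$ lies in $\tG$, so
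\begin{equation}\label{eq:odd}
\text{$A$ is odd if $\texp(2\pi lA)\notin\tG$ for some integer $l$.}
\end{equation}
Every admissible $A$ is a positive integer multiple of a primitive one, which by \eqref{eq:odd} is odd if $A$ is.

\subsection{Gluing and surgery}
All orbifolds are oriented and Riemannian, with a compact singular set of codimension at least three. A spin structure on an orbifold means a spin structure on its regular part. The mean curvature $H$ of a boundary is taken with respect to the outward normal $\nu$, with $H=n-1$ for the unit ball. The metric $u^{4/(n-2)}g$ has scalar and mean curvature
\begin{equation}\label{eq:conf}
u^{-\frac{n+2}{n-2}}(-c_n\Delta u+su),\qquad
u^{-\frac n{n-2}}\bigl(Hu+\tfrac{c_n}2\partial_\nu u\bigr),\qquad c_n=\tfrac{4(n-1)}{n-2}.
\end{equation}

\begin{lemma}[{\cite[Theorem 5]{BMN}, see also \cite{BH}}]\label{lem:glue}
Let $X_1$ and $X_2$ be joined by an isometry of compact boundary components along which $H_1+H_2>0$. Suppose that $s>\sigma$ near these components. Then the metric can be changed in an arbitrarily small neighborhood of the junction to a smooth metric with $s>\sigma$ there.
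\end{lemma}

The new metric is obtained by interpolating in a collar with functions of the distance to the junction. The lemma therefore also holds when the junction is a two-sided orbifold hypersurface.

\begin{lemma}[\cite{GL,SY}, see also \cite{BD}]\label{lem:surg}
\begin{enumerate}
\item A surgery of codimension at least three in a region where $s>\sigma$ can be performed so that $s>\sigma$ persists and the metric is unchanged outside that region.
\item Let $n\ge5$ and let $W$ be a compact simply connected $n$-manifold. Let $W'$ be bordant to $W$ relative to the boundary, through a spin bordism if $W$ is spin and an oriented bordism otherwise. Then $W$ is obtained from $W'$ by interior surgeries of codimension at least three.
\end{enumerate}
\end{lemma}

Part (2) is the handle argument of \cite{GL}, which takes place away from the boundary. One makes the bordism $2$-connected relative to $W$ and cancels the handles of index at most two.

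\section{Fillings}\label{sec:fill}

\begin{definition}
A \emph{filling} of $\Gamma$ is a compact connected orbifold $X$ with $s>0$, whose boundary lies in the regular part, is isometric to $(N,\rho^2g_N)$ for some $\rho>0$, and has $H>(n-1)/\rho$. It is a filling of $\tG$ if it has a spin structure which induces $\tG$ on the boundary.
\end{definition}

\subsection{From fillings to hyperbolic ends}

\begin{prop}\label{prop:alh}
Suppose that $\Gamma$ has a filling.
\begin{enumerate}
\item There is a complete connected oriented manifold $M$ with a hyperbolic end with group $\Gamma$, such that $\hs$ is bounded, non-negative and not identically zero.
\item If $N$ bounds a compact connected oriented manifold $W$, then $M$ can be chosen as the interior of a manifold bordant to $W$ relative to the boundary. In particular it has only one end.
\item If moreover $n\ge5$ and $W$ is simply connected and not spin, then $M$ can be chosen as the interior of $W$.
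\end{enumerate}
If $\tG$ has a filling, then (1) and (2) hold for spin manifolds inducing $\tG$, and (3) holds for simply connected spin manifolds $W$ inducing $\tG$.
\end{prop}

We first remove the singularities.

\begin{lemma}\label{lem:desing}
If $\Gamma$ has a filling, there is a compact connected oriented manifold $Z$ with $s>0$ whose boundary consists of copies of $\pm(N,g_N)$, at least one of them positive, all with $H>n-1$. For a filling of $\tG$ the manifold $Z$ is spin and induces $\tG$ on each copy.
\end{lemma}

\begin{proof}
Scale the filling so that $\rho=1$. If it is singular, the points with isotropy of maximal order form a closed manifold $\Sigma$. Near a component of codimension $k\ge3$ let $r$ be the distance to $\Sigma$, and choose $\beta$ with
\[
\frac{(n-2)(k-1)}{2(n-1)}<\beta<k-2 .
\]
Then $\Delta r^{-\beta}=\beta r^{-\beta-2}(\beta+2-k+O(r))<0$ for small $r$. Set $u=1+\delta\chi(r)r^{-\beta}$, where $\chi$ is a cut-off function equal to one near $r=0$, and do the same near each component. For small $\delta>0$ the metric $u^{4/(n-2)}g$ has $s>0$ outside $\Sigma$. On the boundary of $\{r\ge r_0\}$ we have $H=-(k-1)/r_0+O(1)$, so as $r_0\to0$
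\[
Hu+\tfrac{c_n}2\partial_\nu u=\delta r_0^{-\beta-1}\bigl(\tfrac{c_n}2\beta-(k-1)+o(1)\bigr)>0 .
\]
Remove the tubes $\{r<r_0\}$ and double along the new boundary, using Lemma \ref{lem:glue}. The double is connected, has $s>0$, and inherits the orientation and any spin structure. It has twice as many boundary components, and the maximal order of its isotropy groups is smaller. After finitely many steps we reach a manifold.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:alh}]
Choose $\delta>0$ with $H>(n-1)(1+\delta)$ on $\partial Z$, and $\eps>0$ with $1+\eps^2<(1+\delta)^2$. Scale $Z$ by the factor $\eps$. On $[\eps,\infty)\times N$ consider
\begin{equation}\label{eq:end}
\frac{dr^2}{V}+r^2g_N,\qquad V=1+r^2-2\mu(r)r^{2-n},
\end{equation}
which has $\hs=2(n-1)\mu'r^{1-n}$. Take $\mu$ non-decreasing, with $\mu'(\eps)>0$ and $\mu=0$ for large $r$, and with $\mu(\eps)<0$ so close to zero that $V(\eps)<(1+\delta)^2$. The boundary of \eqref{eq:end} has $H=-(n-1)\sqrt{V(\eps)}/\eps$. Hence Lemma \ref{lem:glue}, with $\sigma=-n(n-1)$, joins it to a positive boundary component of $Z$. The other components have $H>0$, so half-cylinders can be attached to them. This proves (1).

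For (2) we cap off the other components instead. Give $W$ a metric which near the boundary is a product over a round metric, and scale it up until $\hs>0$. Extend it by a long collar $dt^2+\rho(t)^2g_N$, in which $\rho$ is constant near both ends and changes to $\eps$ so slowly that $s>0$. The result is a metric on $W$ with $\hs>0$ and totally geodesic boundary $(N,\eps^2g_N)$. Attach copies of $\pm W$ by Lemma \ref{lem:glue}. The compact part of $M$ is then a manifold $W'$ with boundary $N$ and $\hs>0$. The closed manifold $W\cup(-W')$ has a metric with $\hs>0$, by scaling. Its connected sum with $W'$ is bordant to $W$ relative to the boundary, so (2) follows from Lemma \ref{lem:surg}(1). Statement (3) follows from Lemma \ref{lem:surg}(2). All steps respect spin structures.
\end{proof}

\begin{remark}
If $\mu$ is instead taken to be a negative constant for large $r$, the same manifolds carry metrics with $\hs\ge0$ and negative mass.
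\end{remark}

\subsection{Replacing a domain}
We call a complete connected orbifold $(X_0,g)$ a \emph{model} for $\Gamma$ if $s=0$ and if outside a compact set it is the end of $\R^n/\Gamma$, with $\partial^j(g-g_0)=O(r^{-\tau-j})$ for $j\le2$ and some $\tau>n-2$. Here $g_0$ is the flat metric. The next lemma is related to Lohkamp's reduction of the positive mass theorem \cite{Lo}.

\begin{lemma}\label{lem:replace}
Let $X_0$ be a model for $\Gamma$. Let $\Omega\subset X_0$ be a compact domain with connected complement and with smooth connected boundary in the regular part. Suppose that there is a compact connected orbifold $X'$ with $s>0$ and an isometry $\partial X'\to\partial\Omega$ under which $H_{X'}>H_\Omega$. Then $\Gamma$ has a filling. If $(X_0\setminus\Omega)\cup X'$ has a spin structure inducing $\tG$ on the end, then $\tG$ has a filling.
\end{lemma}

\begin{proof}
Fix $\beta\in(n-2,\tau)$ and put $\phi_0=-r^{-\beta}$. Let $g_R=\chi(r/R)g+(1-\chi(r/R))g_0$, where $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. The scalar curvature of $g_R$ is $O(R^{-\tau-2})$ and is supported in $R\le r\le2R$. Since $\beta>n-2$, there are $R_0$ and $c>0$ independent of $R>R_0$ such that $\Omega\subset\{r<R_0\}$ and
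\[
\Delta_{g_R}\phi_0\le-cr^{-\beta-2}\qquad\text{for }r\ge R_0 .
\]
Let $K$ be the compact region between $\partial\Omega$ and $\{r=R_0\}$. On $K$ solve $\Delta\phi=-1$, with $\phi=\phi_0$ on $\{r=R_0\}$ and $\phi=-C$ on $\partial\Omega$. By the Hopf lemma, $\partial_\nu\phi>\partial_\nu\phi_0$ on $\{r=R_0\}$ when the constant $C$ is large.

For small $\delta>0$ the metric $(1+\delta\phi)^{4/(n-2)}g$ on $K$ has $s>0$. It is close to $g$ and is a constant multiple of $g$ along $\partial\Omega$, so a rescaled copy of $X'$ can be attached by Lemma \ref{lem:glue}. Fix such a $\delta$. Since $\beta<\tau$, formula \eqref{eq:conf} shows that for large $R$ the metric $(1+\delta\phi_0)^{4/(n-2)}g_R$ has $s>0$ on $\{R_0\le r\le3R\}$. The inequality between the normal derivatives allows us to attach this piece to $K$ by Lemma \ref{lem:glue}. The remaining boundary $\{r=3R\}$ is round of some radius $\rho$, and $H>(n-1)/\rho$ there because $\phi_0'>0$.
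\end{proof}

\begin{cor}\label{cor:point}
Suppose that a model $X_0$ for $\Gamma$ has an isolated singular point whose group $\Gamma'$ has a filling. Then $\Gamma$ has a filling. If $X_0$ is spin, inducing $\tG$ on the end and $\tG'$ on the link of the point, and $\tG'$ has a filling, then $\tG$ has a filling.
\end{cor}

\begin{proof}
After rescaling, small geodesic spheres about the point converge smoothly to the round $S^{n-1}/\Gamma'$, and their mean curvatures converge to $n-1$. The inequalities in the definition of a filling are strict. Thus a small perturbation of the filling of $\Gamma'$, suitably scaled, can replace a small ball as in Lemma \ref{lem:replace}.
\end{proof}

\subsection{Ricci-flat models}
The following is the orbifold version of the existence theorems of Kronheimer \cite{Kr} and Joyce \cite{Jo}.

\begin{lemma}\label{lem:CY}
Let $\Gamma\subset\Un(m)$ and let $\Gamma_0\subset\SU(m)$ be a normal subgroup of $\Gamma$. Let $X$ be a complex orbifold and $X\to\C^m/\Gamma_0$ a projective crepant partial resolution, which is an isomorphism away from the origin. Suppose that the action of $\Gamma/\Gamma_0$ lifts to $X$ with finitely many points of non-trivial isotropy. Then $X/(\Gamma/\Gamma_0)$ has a Ricci-flat K\"ahler metric which makes it a model for $\Gamma$.
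\end{lemma}

\begin{proof}
Some divisor supported on the exceptional set is relatively ample. Its line bundle has a Hermitian metric whose curvature form has compact support and is positive near the exceptional set. Add a large multiple of $i\partial\bar\partial\chi(|z|^2)$, where $\chi$ is convex, constant near $0$, and linear and increasing outside a small interval. Averaging and scaling, we get a $\Gamma$-invariant K\"ahler form $\omega$ on $X$ which is standard near infinity. The form $dz_1\wedge\dots\wedge dz_m$ extends to $X$ without zeros. The associated real volume form, suitably normalized, is $e^F\omega^m$, with $F$ invariant and of compact support.

By \cite[Theorem 1.1(ii)]{Fa}, on an asymptotically conical K\"ahler orbifold, for $2<\tau<2m$ and $F=O(r^{-\tau})$, there is a unique $\phi=O(r^{2-\tau})$ such that $\omega+i\partial\bar\partial\phi>0$ and $(\omega+i\partial\bar\partial\phi)^m=e^F\omega^m$. The estimates include all derivatives. Take $\tau>2m-2$. The resulting metric is Ricci-flat, and it is invariant by uniqueness.
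\end{proof}

\section{Rigidity and its failure for ALH manifolds}\label{sec:rig}

\subsection{The main theorems}

\begin{thm}\label{thm:main}
Let $\tG$ be a lift of $\Gamma$. Suppose that $3\le n\le7$, or that $n=2m\ge 4$ and $\Gamma$ consists of complex scalars. Then the following are equivalent.
\begin{enumerate}
\item $\tG$ fixes a non-zero spinor.
\item Every complete connected spin manifold with bounded $\hs\ge0$, which has an ALH end with group $\Gamma$ and spin structure $\tG$, is isometric to $\hy$.
\end{enumerate}
If (1) fails, there is a counterexample to (2) in which the end is hyperbolic. For $n\le7$ it can be chosen with no other end.
\end{thm}

\begin{thm}\label{thm:nonspin}
In each of the following cases there is a complete oriented manifold with a hyperbolic end with group $\Gamma$, on which $\hs$ is bounded, non-negative and not identically zero.
\begin{enumerate}
\item $n\le7$ and $|\Gamma|>n/2$. In this case the manifold can be chosen with no other end.
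\item $n=2m$ and $\Gamma$ is cyclic with $|\Gamma|>m!$.
\item $|\Gamma|\ge C(n)$, a constant depending only on $n$.
\end{enumerate}
\end{thm}

The implication from (1) to (2) in Theorem \ref{thm:main} is \cite[Theorem 4.8]{AD}, which holds in all dimensions. By Proposition \ref{prop:alh}, everything else follows once we construct fillings. The statements about a single end use that $N$ bounds for $n=4,6$. Indeed the spin bordism groups vanish in dimensions three and five, and so does the oriented bordism group in dimension three. For $n=6$ we have $\Gamma\subset\Un(3)$ (see section \ref{sec:6d}), so $w_3(N)=0$ and $N$ is an oriented boundary.

\subsection{Collapsing a circle}
Let $A$ be admissible and primitive for $\Gamma$, and let $G=\Gamma\cdot\exp(\R A)$. This is a compact one-dimensional subgroup of $\SO(n)$. It acts on a disc $D\subset\C$ as follows. The element $\exp(\tau A)$ acts by $e^{-i\tau}$, and $\gamma\in\Gamma$ acts by the identity or by complex conjugation according to the sign in $\gamma A\gamma^{-1}=\pm A$. This is well defined because $A$ is primitive. For a compact connected $G$-invariant real analytic hypersurface $Y\subset\R^n\setminus\{0\}$, set
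\[
D(Y)=(Y\times D)/G .
\]
The map
\begin{equation}\label{eq:polar}
(y,\rho e^{i\psi})\mapsto(\exp(\psi A)y,\rho)
\end{equation}
identifies the complement of the zero section with the product of $Y/\Gamma$ and an interval.

\begin{lemma}\label{lem:disc}
The space $D(Y)$ is an orbifold whose singular set has codimension at least three. If $A$ is odd, the spin structure $\tG$ extends from the complement of the zero section to the regular part of $D(Y)$.
\end{lemma}

\begin{proof}
Since $A$ is invertible, all isotropy groups are finite, and they are trivial outside the zero section. An element $\gamma\exp(\tau A)$ with $\gamma A\gamma^{-1}=-A$ is conjugate to $\gamma$, so it has no fixed point in $Y$. Hence isotropy elements commute with $A$. If such an element fixes a slice for the action on $Y$ pointwise, it fixes an open subset of $Y$. This subset spans $\R^n$, so the element is the identity. The singular strata therefore have positive codimension in the zero section.

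Near a regular point of the zero section, the flow of $A$ fixes the zero section and turns the normal disc once in time $2\pi$. The spin structure extends over this disc exactly when the lift of the flow to the spin bundle equals $-1$ at time $2\pi$. That lift is given by $\texp(2\pi A)$ modulo $\tG$, which is $-1$ if $A$ is odd.
\end{proof}

\subsection{A K\"ahler filling}

\begin{prop}\label{prop:short}
If $A$ is admissible for $\Gamma$ and $\|A\|<1$, then $\Gamma$ has a filling. If $A$ is also odd, then $\tG$ has a filling.
\end{prop}

\begin{proof}
We may assume that $A$ is primitive. Identify $\R^n$ with $\C^m$ so that $A=\diag(iv_1,\dots,iv_m)$ with $v_j>0$. Write $z_j=\sqrt{2x_j}\,e^{i\theta_j}$ and $\alpha_j=1/v_j$. On the region $\sum v_jx_j\ge1$ define $t\ge0$ by $\sum x_j/(t+\alpha_j)=1$, and set
\[
k_j=\frac{x_j}{t+\alpha_j},\qquad U=\sum_j\frac{k_j}{t+\alpha_j},\qquad
\eta=\sum_jk_j\,d\theta_j,\qquad P(t)=\prod_j(t+\alpha_j).
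\]
The substitution $z_j=\sqrt{2(t+\alpha_j)}\,y_j$ identifies the region with $S^{n-1}\times[0,\infty)$. It commutes with $G$, because $G$ commutes with $A^2$. In these coordinates $k_j=|y_j|^2$ and $\eta$ is the standard contact form on the sphere. The function $U$ and the tensor $\eta^2$ are $G$-invariant. The flat metric is
\[
g_0=\frac U2\,dt^2+\frac2U\,\eta^2+q_t ,
\]
where $q_t$ is a smooth family of semi-definite forms on $S^{n-1}$, with kernel spanned by $\xi_t=\sum(t+\alpha_j)^{-1}\partial_{\theta_j}$. Note that $\xi_0$ is the vector field generated by $A$.

Since $\|A\|<1$, there is a smooth convex function $F$ on $[0,\infty)$ with
\[
F(0)=P(0),\qquad F'(0)=-(1-\|A\|)P(0),\qquad F=0\text{ for large }t .
\]
Put $f=F/P$. Then $0\le f<1$ for $t>0$, and $P'(0)=\|A\|P(0)$ gives $f(0)=1$ and $f'(0)=-1$. For $t>0$ define the $G$-invariant metric
\begin{equation}\label{eq:metric}
g=\frac{U}{2(1-f)}\,dt^2+\frac{2(1-f)}U\,\eta^2+q_t .
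\end{equation}
It equals $g_0$ for large $t$. We claim that its scalar curvature is
\begin{equation}\label{eq:scal}
s=\frac{2F''}{PU}.
\end{equation}

It suffices to check this where all $x_j>0$. With $\partial_j=\partial/\partial x_j$ we have $\partial_jt=((t+\alpha_j)U)^{-1}$. Thus $g=\sum E_{ij}\,dx_idx_j+\sum Q_{ij}\,d\theta_id\theta_j$, where
\[
E_{ij}=\frac{\delta_{ij}}{2x_i}+\frac{f}{2(1-f)}\,\frac{1}{(t+\alpha_i)(t+\alpha_j)U},
\qquad
Q_{ij}=2x_i\delta_{ij}-\frac{2f}U\,k_ik_j .
\]
Multiplication shows that $Q=E^{-1}$. The second term of $E_{ij}$ is $\partial_j$ of a function of $t$ depending on $i$. So $E$ is symmetric and its rows are gradients, which means that it is a Hessian. Hence $g$ is a toric K\"ahler metric, and Abreu's formula \cite{Ab} for the Riemannian scalar curvature reads
\[
s=-\sum_{i,j}\partial_i\partial_jQ_{ij}=2\sum_{i,j}\partial_i\partial_j\Bigl(\frac fU\,k_ik_j\Bigr).
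\]
Use $t$ and the point $k$ of the standard simplex as coordinates on $x$-space. As $x_j=(t+\alpha_j)k_j$, the vector field $K=\sum k_j\partial_j$ is $\partial/\partial t$. Lebesgue measure has density $PU$, so $\Div(\phi K)=(PU)^{-1}\partial_t(PU\phi)$ for any function $\phi$. Since $K(k_i)=0$, we get
\[
s=2\Div\bigl(\Div(fK/U)\,K\bigr)=2\Div\Bigl(\frac{F'}{PU}K\Bigr)=\frac{2F''}{PU},
\]
which is \eqref{eq:scal}. Thus $s\ge0$ and $s\not\equiv0$.

Next we extend $g$ to $t=0$. Put $\zeta=\sqrt{2t}\,e^{i\psi}$ and pull $g$ back as in \eqref{eq:polar}. With $U_0=U|_{t=0}=\eta(\xi_0)$, this replaces $\eta$ by $\eta+U_0\,d\psi$, and $q_t$ by
\[
q_t+2q_t(\xi_0,\cdot)\,d\psi+q_t(\xi_0,\xi_0)\,d\psi^2 .
\]
Since $\xi_0-\xi_t$ is divisible by $t$, the last two coefficients are divisible by $t$ and $t^2$ respectively. The forms $dt$ and $t\,d\psi$ are smooth in $\zeta$ and vanish at $\zeta=0$, and $dt^2/(2t)+2t\,d\psi^2=|d\zeta|^2$. Using $1-f=t+O(t^2)$, we find that the pull-back is $q_0+U_0|d\zeta|^2$ plus a smooth tensor vanishing at $\zeta=0$. Its kernel is everywhere the tangent line to the $G$-orbit. So $g$ defines an orbifold metric on $(S^{n-1}\times\C)/G$, and Lemma \ref{lem:disc} applies.

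Finally, cut this orbifold along a large sphere $\{|z|=R\}$ in the flat region. On the compact part solve $-c_n\Delta u+su=\delta$ with $u=1$ on the boundary. For $\delta=0$ the solution is positive, subharmonic and non-constant, so $\partial_\nu u>0$ by the Hopf lemma. Positivity of $u$ and of $\partial_\nu u$ persists for small $\delta>0$. By \eqref{eq:conf}, $u^{4/(n-2)}g$ is then a filling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for scalar groups]
Let $|\Gamma|=p>1$ and $A=(i/p)\Id$. On spinors $\texp(2\pi A)$ has the eigenvalues $\exp(\pi i(m-2j)/p)$, $0\le j\le m$, and its $p$-th power is $(-1)^m$. If $A$ is not odd, then $m$ is even and $j=m/2$ gives a fixed spinor. If $A$ is odd, then $p\equiv m \bmod 2$, and for $p\le m$ the index $j=(m-p)/2$ gives a fixed spinor. So if no spinor is fixed, $A$ is odd and $\|A\|=m/p<1$. Now apply Proposition \ref{prop:short}.
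\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonspin}(2)]
We may assume that $\Gamma$ is diagonal. The $v\in\R^m$ with $\diag(e^{2\pi iv_j})\in\Gamma$ form a lattice of covolume $1/|\Gamma|$. The set $\sum|v_j|<1$ has volume $2^m/m!>2^m/|\Gamma|$. By Minkowski's theorem it contains a non-zero lattice point, and Proposition \ref{prop:short} applies.
\end{proof}

\subsection{Large groups}
A large group need not normalize a short circle. We therefore collapse the circle only along a small part of the cone, in the spirit of the Kaluza--Klein bubbles of \cite{Wi,BrH}.

\begin{proof}[Proof of Theorem \ref{thm:nonspin}(3)]
By Jordan's theorem, $\Gamma$ has a normal abelian subgroup of index bounded in terms of $n$. It is cyclic, with a generator $\gamma_0$ whose order $p$ we may assume large. Write $\R^n=V_1\oplus\dots\oplus V_k$, where $\gamma_0=\cos\vartheta_j+\sin\vartheta_j\,J_j$ on $V_j$, with orthogonal complex structures $J_j$ and distinct $\vartheta_j\in(0,\pi)$. Up to conjugation there are finitely many possibilities for the $(V_j,J_j)$, and we fix one.

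The group $\Gamma$ permutes the $V_j$. Let $\Gamma'$ be the subgroup preserving each of them. If $\gamma\in\Gamma'$, comparing eigenvalues on $V_1$ gives $\gamma\gamma_0\gamma^{-1}=\gamma_0^{\pm1}$. Hence $\gamma J_j\gamma^{-1}=\pm J_j$, with a sign independent of $j$. By the pigeonhole principle there is a non-zero $A=\sum v_jJ_j$ such that $\exp(2\pi A)$ is a power of $\gamma_0$ and $\eps=\max|v_j|=O(p^{-1/k})$. It is admissible for $\Gamma'$, and after dividing it by an integer we may assume that it is primitive. If $k=1$, then $\Gamma'=\Gamma$ and Proposition \ref{prop:short} applies.

Let $k\ge2$. Write $z_j$ for the component of $z$ in $V_j$, and set
\[
\Omega=\Bigl\{z:\ \sum_j(|z_j|-j)^2\le\tfrac1{16}\Bigr\},\qquad Y=\partial\Omega .
\]
The group $\Gamma'$ preserves $\Omega$, and all other elements of $\Gamma$ move $\Omega$ off itself. So $\Omega/\Gamma'$ is a domain in the model $\R^n/\Gamma$, and its complement is connected.

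Let $\xi$ be the vector field generated by $A$. Write the metric of $Y$ as $\phi^2\eta^2+q$, where $\phi=|\xi|$, $\eta(\xi)=1$ and $q(\xi,\cdot)=0$. On the orbifold $D(Y)$ defined by $\Gamma'$ and $A$ take the smooth metric
\[
\phi^2\bigl(d\rho^2+h(\rho)^2\eta^2\bigr)+q,\qquad h=2\sin(\rho/2),\quad 0\le\rho\le\pi/3 .
\]
Its boundary is isometric to $Y/\Gamma'$ and has $H=\sqrt3/(2\phi)$. Locally it is a Riemannian submersion with spherical caps as fibers, over the orbit space of $\xi$ with the metric $q$. O'Neill's formulas give
\[
s=\frac1{2\phi^2}+s_q-4\frac{\Delta_q\phi}\phi-2\frac{|d\phi|^2}{\phi^2}-\frac14h^2\phi^2|d\eta|^2 .
\]
The quantities $\phi/\eps$, $\eps\eta$ and $q$ depend only on $\xi/\eps$, which lies in a fixed compact family of Killing fields without zeros on $Y$. Hence all terms but the first are bounded independently of $\Gamma$, and $\phi=O(\eps)$. For large $p$ we get $s>0$ and $H>H_\Omega$. Lemma \ref{lem:replace} now gives a filling.
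\end{proof}

\section{Four dimensions}\label{sec:4d}

We use $\Spin(4)=\Symp(1)\times\Symp(1)$, where the two factors act on the two half-spinor spaces. A lift fixes a non-zero spinor if and only if it lies in one of the factors. For $n=4$, Theorems \ref{thm:main} and \ref{thm:nonspin} follow from the next statement.

\begin{prop}\label{prop:4d}
Let $n=4$. If $|\Gamma|\ge3$, then $\Gamma$ has a filling. If $\tG$ lies in neither factor, then $\tG$ has a filling.
\end{prop}

\subsection{Cyclic groups}
The first statement was obtained in the proof of Theorem \ref{thm:nonspin}(2). For the second, both components of a generator of $\tG$ are different from $1$. After conjugation the generator is $-(e^{i\alpha_+},e^{i\alpha_-})$ with $|\alpha_\pm|<\pi$. This equals $-\texp(2\pi A)$, where $A$ has rotation numbers $|\alpha_+\pm\alpha_-|/2\pi$. So $A$ is admissible and odd, with $\|A\|=\max|\alpha_\pm|/\pi<1$, and Proposition \ref{prop:short} applies.

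\subsection{Non-cyclic groups}
Every $\Gamma$ is conjugate in $\operatorname O(4)$ to a subgroup of $\Un(2)$, see \cite[\S4]{Sc}. We may therefore assume that $\tG\subset\Un(1)\times\Symp(1)$, where $(\lambda,q)$ acts on $\C^2$ as $\lambda q$. If $\Gamma$ is not cyclic, its image in $\operatorname{PU}(2)=\SO(3)$ is dihedral or polyhedral. Then $|\Gamma|$ is even, so $-1\in\Gamma$, and the scalars in $\Gamma$ form a group of order $2k$.

\begin{lemma}\label{lem:su2}
If $k=1$, then $\Gamma\subset\SU(2)$.
\end{lemma}

\begin{proof}
The image in $\SO(3)$ is generated by rotations of order two and three. An element of $\Gamma$ over a rotation of order two is not a scalar and has square $-1$, so its eigenvalues are $\pm i$. An element over a rotation of order three has cube $1$ after a change of sign. It is not a scalar and has no eigenvalue $1$, so its eigenvalues are $e^{\pm2\pi i/3}$. In both cases the determinant is one.
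\end{proof}

For $\Gamma\subset\SU(2)$ let $C_i$ be the exceptional curves in the minimal resolution of $\C^2/\Gamma$. They form a Dynkin diagram, of type $D$ or $E$ in our case. Contracting any subset $I$ of them gives a projective crepant partial resolution $X_I$, which is a model for $\Gamma$ by Lemma \ref{lem:CY}. These are Kronheimer's orbifolds. A component of $I$ which is a chain of $l$ curves contracts to a point with cyclic group of order $l+1$.

\begin{proof}[Proof of Proposition \ref{prop:4d} for non-cyclic $\Gamma$]
If $k\ge2$, then $A=(i/2k)\Id$ is admissible with $\|A\|=1/k<1$. If $k=1$, let $I$ consist of two adjacent curves. Then $X_I$ has a point with group $\Z_3$, and Corollary \ref{cor:point} applies. This proves the first statement.

For the second statement, note that $\tG$ contains exactly one of the lifts $(-1,1)$ and $(1,-1)$ of $-1\in\Gamma$.

\emph{Case 1: $(-1,1)\in\tG$.} The commutator subgroup of $\tG$ is non-trivial, lies in $1\times\Symp(1)$, and does not contain $(1,-1)$. It is therefore cyclic of odd order at least three, and lies in a unique circle in $\Symp(1)$. This circle is normalized by $\Gamma$ and meets $\Gamma$ in a group of order $2l\ge6$. In suitable coordinates $A=\diag(i,-i)/2l$ is admissible, with $\|A\|=1/l$. Since $\texp(2\pi lA)=(1,-1)\notin\tG$, it is odd by \eqref{eq:odd}.

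\emph{Case 2: $(1,-1)\in\tG$ and $k\ge2$.} For $A=(i/2k)\Id$ we have $\texp(2\pi kA)=(-1,1)\notin\tG$. So $A$ is odd, with $\|A\|<1$.

In both cases Proposition \ref{prop:short} gives a filling of $\tG$.

\emph{Case 3: $(1,-1)\in\tG$ and $k=1$.} Now $\Gamma\subset\SU(2)$ and $\tG=\{\kappa(\gamma)(1,\gamma)\}$, where $\kappa:\Gamma\to\{\pm1\}$ is a homomorphism. It is non-trivial, since $\tG$ lies in neither factor. The first homology of the complement of the curves is generated by their meridians $\mu_i$, subject to the relations $\sum_j(C_i\cdot C_j)\mu_j=0$. So the set $I_0=\{i:\kappa(\mu_i)=-1\}$ is non-empty, and every vertex of the diagram has an even number of neighbors in $I_0$. Since the diagram is a tree, no two vertices of $I_0$ are adjacent.

Choose a vertex $j$ adjacent to a vertex of $I_0$. It has at most three neighbors, so exactly two of them are in $I_0$. Let $I=I_0\cup\{j\}$. The component of $I$ containing $j$ is a chain of three curves, which gives a point $x\in X_I$ with group $\Z_4$. As $\kappa$ is trivial on the meridians of the curves outside $I$, it extends to a class in the first cohomology, modulo two, of the regular part of $X_I$. This class is non-trivial on the link of $x$.

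The $\SU(2)$-structure of $X_I$ defines a spin structure, which is given by $\gamma\mapsto(1,\gamma)$ on the end and on all links. Twist it by $\kappa$. The new spin structure induces $\tG$ on the end. At $x$ it lifts a generator $\gamma$ of $\Z_4$ to $(-1,-\gamma)$, which lies in neither factor. The cyclic case and Corollary \ref{cor:point} give a filling of $\tG$.
\end{proof}

\subsection{The signature}
The signatures of the compact spin manifolds bounding $(N,\tG)$ form one residue class modulo $16$, the Rochlin invariant. Signature is invariant under bordism relative to the boundary, so Propositions \ref{prop:4d} and \ref{prop:alh}(2) give the following.

\begin{cor}\label{cor:4d}
Let $\Gamma\subset\SO(4)$ be non-trivial, with lift $\tG$, and let $\sigma\in\Z$. There is a complete spin manifold of signature $\sigma$ with bounded $\hs\ge0$, whose only end is ALH with spin structure $\tG$, if and only if $\tG$ lies in neither factor of $\Spin(4)$ and $\sigma$ is congruent to the Rochlin invariant modulo $16$.
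\end{cor}

In particular, all the groups and signatures left open in \cite[Corollary 6.3]{AD} occur, except for $\Gamma=\Z_2$. Both lifts of that group lie in a factor.

\section{Six dimensions}\label{sec:6d}

Here $\Spin(6)=\SU(4)$, and a lift fixes a non-zero spinor if and only if it fixes a non-zero vector in $\C^4$. If $A$ corresponds to $\diag(iw_1,\dots,iw_4)$, the numbers $\pm w_j$ are the eight numbers $\frac12(\pm v_1\pm v_2\pm v_3)$. Hence
\begin{equation}\label{eq:su4}
\|A\|=2\max_j|w_j| .
\end{equation}
The next statement completes the proofs of Theorems \ref{thm:main} and \ref{thm:nonspin}.

\begin{prop}\label{prop:6d}
Let $n=6$. If $|\Gamma|\ge4$, then $\Gamma$ has a filling. If $\tG$ fixes no non-zero spinor, then $\tG$ has a filling.
\end{prop}

\subsection{Cyclic groups}
Let $p=|\Gamma|$. The case $p>6$ of the first statement was obtained in the proof of Theorem \ref{thm:nonspin}(2). For $p=4,6$ a generator is $\exp(2\pi A)$ with all rotation numbers equal to $1/p$. For $p=5$ the rotation numbers can be taken in $\{\frac15,\frac25\}$. Squaring the generator interchanges these values, so we can arrange that $\|A\|\le\frac45$. In all cases Proposition \ref{prop:short} applies. The second statement follows from the same proposition and the next lemma (compare \cite{MNP}).

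\begin{lemma}
If a cyclic lift $\tG\subset\SU(4)$ fixes no non-zero vector, there is an odd admissible $A$ with $\|A\|<1$.
\end{lemma}

\begin{proof}
Let $\diag(e^{2\pi iu_j})$ generate $\tG$, with $0<u_j<1$. Then $\sum u_j\in\{1,2,3\}$. We claim that some element of $\tG$ has this form with sum $2$. After passing to the inverse, we need only consider the case $\sum u_j=1$.

Let $a_k$ be the sum of the representatives of the $ku_j$ modulo one in $[0,1)$, and $b_k$ the sum of their representatives in $(0,1]$. These are integers with $a_k\le b_k$, and equality holds exactly when no $ku_j$ is an integer. Adding $u_j$ to the representative of $ku_j$ gives a positive representative of $(k+1)u_j$, so $b_{k+1}\le a_k+1$. We have $b_1=1$ and $b_p=4$. Let $k\ge1$ be minimal with $b_{k+1}\ge3$. Then $2\le a_k\le b_k\le2$, so the $k$-th power of the generator proves the claim.

For an element with sum $2$ put $w_j=u_j-\frac12$. Then $\sum w_j=0$ and $|w_j|<\frac12$, and the element is $-\diag(e^{2\pi iw_j})=-\texp(2\pi A)$. Here $A\ne0$, as $-1\notin\tG$, and $A$ commutes with $\Gamma$. By \eqref{eq:su4}, $\|A\|<1$.
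\end{proof}

\subsection{Non-cyclic groups}
By the classification of five-dimensional spherical space forms \cite[Chapter 7]{Wo}, a non-cyclic $\Gamma$ is conjugate to a subgroup of $\Un(3)$ of order $3ql$ generated by
\[
\gamma_1=\diag(\zeta,\zeta^r,\zeta^{r^2}),\qquad
\gamma_2=\begin{pmatrix}0&1&0\\0&0&1\\ \lambda&0&0\end{pmatrix}.
\]
Here $\zeta$ and $\lambda$ are roots of unity of orders $q$ and $l$, the number $l$ is divisible by $3$, the residue $r$ has order $3$ modulo $q$, and $q$ is coprime to $(r-1)l$. It follows that $q\ge7$ is odd and that $\det\gamma_1=1$.

Since $\gamma_2^3=\lambda\Id$, the element $A=(i/l)\Id$ is admissible. For any lift it is odd, because $\texp(2\pi lA)=-1$. If $l>3$, then $\|A\|=3/l<1$ and Proposition \ref{prop:short} applies. It remains to treat $l=3$. Then $|\Gamma|=9q$ is odd, so $\Gamma$ has exactly one lift.

\begin{lemma}\label{lem:z9}
If $l=3$, there is a spin model for $\Gamma$ with one singular point, whose group is conjugate to the group generated by $\diag(e^{2\pi i/9},e^{8\pi i/9},e^{14\pi i/9})$.
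\end{lemma}

\begin{proof}
The group $\Gamma_0$ generated by $\gamma_1$ and $\gamma_2^3$ is a diagonal subgroup of $\SU(3)$. It has order $3q$ and is normal of index three in $\Gamma$. Let $\Lambda$ be the lattice of all $v\in\R^3$ with $\diag(e^{2\pi iv_j})\in\Gamma_0$. Let $T$ be the triangle spanned by the standard basis, in the plane $\Pi=\{\sum v_j=1\}$. Regular triangulations of $T$ with vertices in $\Lambda$ define projective crepant toric partial resolutions of $\C^3/\Gamma_0$, see \cite{CLS}. Since $\Gamma_0$ acts freely, the only lattice points on $\partial T$ are the vertices, and these partial resolutions are isomorphisms away from the origin.

Conjugation by $\gamma_2$ rotates $\Pi$ by a third of a turn about the center $(\frac13,\frac13,\frac13)$, which is a lattice point. So we can identify $\Pi$ with $\C$, the center with $0$, and $\Lambda\cap\Pi$ with $\Z[\omega]$, where $\omega=e^{2\pi i/3}$. The area of $T$ is $3q$ times that of a unimodular triangle. Its vertices therefore have modulus $\sqrt q$, and its inradius is $\sqrt q/2>1$. Thus the six units of $\Z[\omega]$ lie in its interior.

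Consider the Delaunay subdivision of $T$ whose vertices are all its lattice points except $0$. This is the regular subdivision given by the heights $|z|^2$. One cell is the hexagon spanned by the units. Every other cell is inscribed in a circle and contains no lattice points except its vertices. It is therefore a unimodular triangle or a rectangle spanned by a lattice basis. Since $\Z[\omega]$ has no orthogonal basis, it is a triangle. Now lower the heights at $1,\omega,\omega^2$ by the same small amount. This divides the hexagon into the triangle $T_0$ with vertices $1,\omega,\omega^2$ and three unimodular triangles. We obtain a regular triangulation invariant under the rotation.

The corresponding orbifold $X$ is smooth except at the point $x$ given by $T_0$, where it is $\C^3/\{\omega^j\Id\}$. The element $\gamma_2$ acts on $X$ with order three. A fixed point must lie in a torus orbit belonging to an invariant cone, so it is $x$ or lies in the open orbit. On the open orbit the action is free. Hence $x$ is the only fixed point, and by Lemma \ref{lem:CY} the quotient $X_0=X/\langle\gamma_2\rangle$ is a model for $\Gamma$ with one singular point.

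In toric coordinates at $x$, the element $\gamma_2$ lifts to a matrix $\gamma'$ which permutes the three axes cyclically. Such a matrix satisfies $\gamma'^3=\det(\gamma')\Id$. The holomorphic volume form is a constant multiple of the standard one in these coordinates, so $\det\gamma'=\det\gamma_2=\lambda$. Thus $\gamma'$ generates the local group, which has order nine, and its eigenvalues are the cube roots of $\lambda=\omega^{\pm1}$. This is the stated group.

Finally, $X\setminus\{x\}$ has trivial canonical bundle and is spin. It covers the regular part of $X_0$ with odd degree, so the second Stiefel--Whitney class of the latter vanishes too.
\end{proof}

The generator in Lemma \ref{lem:z9} is $\exp(2\pi A)$ with $A=\frac i9\diag(1,4,-2)$. We have $\|A\|=\frac79$, and $A$ is odd since $\texp(18\pi A)=-1$. By Proposition \ref{prop:short} the unique lift of the local group has a filling, and Corollary \ref{cor:point} gives a filling of $\tG$. This completes the proof of Proposition \ref{prop:6d}.

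\subsection{Simply connected manifolds}
Combining Propositions \ref{prop:6d} and \ref{prop:alh}(3) with \cite[Theorem 4.8]{AD}, we obtain a purely topological criterion.

\begin{cor}\label{cor:6d}
Let $W$ be a compact simply connected $6$-manifold with boundary $S^5/\Gamma$, where $|\Gamma|\ge4$. The interior of $W$ has a complete ALH metric with group $\Gamma$ and bounded $\hs\ge0$ if and only if either $W$ is not spin, or $W$ is spin and the induced lift fixes no non-zero spinor. In these cases the metric can be chosen hyperbolic near infinity.
\end{cor}

\begin{remark}\label{rem:open}
Two questions are not settled here. First, for $n\le7$ the non-trivial groups missing from Theorem \ref{thm:nonspin} are $\Z_2$ for $n=4$, and $\Z_2$ and $\Z_3$ for $n=6$. For these groups every non-zero $A$ with $\exp(2\pi A)\in\Gamma$ has $\|A\|\ge1$. We expect that rigidity holds for them without a spin assumption, but we have no proof. Second, Proposition \ref{prop:short} proves the converse of the Andersson--Dahl theorem in any dimension for those lifts which have an odd admissible $A$ with $\|A\|<1$. We do not know whether the converse holds for all lifts when $n\ge8$.
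\end{remark}

\begin{thebibliography}{99}\small

\bibitem{Ab} M. Abreu, \emph{K\"ahler geometry of toric varieties and extremal metrics}, Internat. J. Math. 9 (1998), 641--651.

\bibitem{APS} A. Adams, J. Polchinski, E. Silverstein, \emph{Don't panic! Closed string tachyons in ALE spacetimes}, JHEP 10 (2001), 029.

\bibitem{ACG} L. Andersson, M. Cai, G. J. Galloway, \emph{Rigidity and positivity of mass for asymptotically hyperbolic manifolds}, Ann. Henri Poincar\'e 9 (2008), 1--33.

\bibitem{AD} L. Andersson, M. Dahl, \emph{Scalar curvature rigidity for asymptotically locally hyperbolic manifolds}, Ann. Global Anal. Geom. 16 (1998), 1--27. Numbering as in arXiv:dg-ga/9707017.

\bibitem{AR} V. Apostolov, Y. Rollin, \emph{ALE scalar-flat K\"ahler metrics on non-compact weighted projective spaces}, Math. Ann. 367 (2017), 1685--1726.

\bibitem{BD} C. B\"ar, M. Dahl, \emph{Surgery and the spectrum of the Dirac operator}, J. Reine Angew. Math. 552 (2002), 53--76.

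\bibitem{BH} C. B\"ar, B. Hanke, \emph{Boundary conditions for scalar curvature}, in Perspectives in Scalar Curvature, Vol. 2, World Scientific, 2023.

\bibitem{BMN} S. Brendle, F. C. Marques, A. Neves, \emph{Deformations of the hemisphere that increase scalar curvature}, Invent. Math. 185 (2011), 175--197.

\bibitem{BrH} D. Brill, G. T. Horowitz, \emph{Negative energy in string theory}, Phys. Lett. B 262 (1991), 437--443.

\bibitem{CS} D. M. J. Calderbank, M. A. Singer, \emph{Einstein metrics and complex singularities}, Invent. Math. 156 (2004), 405--443.

\bibitem{CD} P. T. Chru\'sciel, E. Delay, \emph{The hyperbolic positive energy theorem}, arXiv:1901.05263.

\bibitem{CH} P. T. Chru\'sciel, M. Herzlich, \emph{The mass of asymptotically hyperbolic Riemannian manifolds}, Pacific J. Math. 212 (2003), 231--264.

\bibitem{CM} R. Clarkson, R. B. Mann, \emph{Eguchi--Hanson solitons in odd dimensions}, Classical Quantum Gravity 23 (2006), 1507--1523.

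\bibitem{CLS} D. A. Cox, J. B. Little, H. K. Schenck, \emph{Toric varieties}, Amer. Math. Soc., 2011.

\bibitem{Da} M. Dahl, \emph{The positive mass theorem for ALE manifolds}, Banach Center Publ. 41 (1997), 133--142.

\bibitem{Do} D. Dold, \emph{Global dynamics of asymptotically locally AdS spacetimes with negative mass}, arXiv:1711.06700.

\bibitem{Fa} M. Faulk, \emph{On Yau's theorem for asymptotically conical orbifolds}, arXiv:1809.01556.

\bibitem{GL} M. Gromov, H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980), 423--434.

\bibitem{HL} H.-J. Hein, C. LeBrun, \emph{Mass in K\"ahler geometry}, Comm. Math. Phys. 347 (2016), 183--221.

\bibitem{HKLZ} S. Hirsch, M. Khuri, M. Lesourd, Y. Zhang, \emph{The hyperboloidal and spacetime positive mass theorem in all dimensions}, arXiv:2604.24746.

\bibitem{HJM} L.-H. Huang, H. C. Jang, D. Martin, \emph{Mass rigidity for hyperbolic manifolds}, Comm. Math. Phys. 376 (2020), 2329--2349.

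\bibitem{Jo} D. Joyce, \emph{Asymptotically locally Euclidean metrics with holonomy $\SU(m)$}, Ann. Global Anal. Geom. 19 (2001), 55--73.

\bibitem{Kr} P. B. Kronheimer, \emph{The construction of ALE spaces as hyper-K\"ahler quotients}, J. Differential Geom. 29 (1989), 665--683.

\bibitem{LB} C. LeBrun, \emph{Counter-examples to the generalized positive action conjecture}, Comm. Math. Phys. 118 (1988), 591--596.

\bibitem{LV} M. T. Lock, J. A. Viaclovsky, \emph{A sm\"org\aa sbord of scalar-flat K\"ahler ALE surfaces}, J. Reine Angew. Math. 746 (2019), 171--208.

\bibitem{Lo} J. Lohkamp, \emph{Scalar curvature and hammocks}, Math. Ann. 313 (1999), 385--407.

\bibitem{MO} M. Min-Oo, \emph{Scalar curvature rigidity of asymptotically hyperbolic spin manifolds}, Math. Ann. 285 (1989), 527--539.

\bibitem{MNP} D. R. Morrison, K. Narayan, M. R. Plesser, \emph{Localized tachyons in $\C^3/\Z_N$}, JHEP 08 (2004), 047.

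\bibitem{SY} R. Schoen, S.-T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. 28 (1979), 159--183.

\bibitem{Sc} P. Scott, \emph{The geometries of $3$-manifolds}, Bull. London Math. Soc. 15 (1983), 401--487.

\bibitem{Ts} T.-Y. Tsang, \emph{Positive mass theorem for initial data sets with arbitrary ends}, arXiv:2604.26978.

\bibitem{Wa} X. Wang, \emph{The mass of asymptotically hyperbolic manifolds}, J. Differential Geom. 57 (2001), 273--299.

\bibitem{Wi} E. Witten, \emph{Instability of the Kaluza--Klein vacuum}, Nuclear Phys. B 195 (1982), 481--492.

\bibitem{Wo} J. A. Wolf, \emph{Spaces of constant curvature}, 6th ed., AMS Chelsea, 2011.

\end{thebibliography}

\end{document}
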